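\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ii}{\mathbf{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Sobolev regularity for Maxwell's equations]{A short proof of Sobolev regularity for time harmonic Maxwell's equations with complex anisotropic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $H^1$, $W^{1,p}$ and H\"older estimates of Alberti and Capdeboscq for the time harmonic Maxwell's equations in a $C^{1,1}$ domain, with complex anisotropic coefficients of class $W^{1,3+\delta}$. Both fields are obtained from one constant coefficient estimate in a half-space by summing a geometric series. No elliptic regularity theorem and no vector potential is used: apart from basic facts on Sobolev spaces, we quote only the Marcinkiewicz multiplier theorem. We also show that the boundary hypothesis for the magnetic field has to be corrected when the boundary datum is not zero, and we use the necessary and sufficient one.
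\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\R^3$ is a bounded domain of class $C^{1,1}$ with outer unit normal $\nu$. We call a complex square matrix $a$, or a measurable field of such matrices, \emph{$\Lambda$-elliptic} if (almost everywhere)
\begin{equation}\label{eq:ell}
\Re(\overline\lambda\cdot a\lambda)\ge\Lambda|\lambda|^2\ \text{ for all complex vectors }\lambda,\qquad |a|\le\Lambda^{-1}.
\end{equation}
The dot product is bilinear, and no symmetry is required of $a$. The permittivity $\varepsilon$ and the permeability $\mu$ are $\Lambda$-elliptic $3\times3$ matrix fields in $\Omega$. Given $\omega\in\C\setminus\{0\}$, currents $J_e,J_m\in L^2(\Omega)$ and a boundary datum $G\in H(\curl,\Omega)$, let $E,H\in H(\curl,\Omega)$ solve
\begin{equation}\label{eq:maxwell}
\left\{\begin{array}{ll}
\curl H=\ii\omega\varepsilon E+J_e&\text{in }\Omega,\\
\curl E=-\ii\omega\mu H+J_m&\text{in }\Omega,\\
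E\times\nu=G\times\nu&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
We write $\norm{\cdot}_r$ for the $L^r$ norm and $W^{1,p}(\dv,\Omega)$ for the space of $L^p$ fields with divergence in $L^p$. Target spaces are omitted from the notation, and intersections carry the sum of the norms. We fix $s=3+\delta$ with $\delta>0$.

For real and sufficiently smooth coefficients, the $H^1$ regularity of the fields goes back to Leis \cite{Leis68}, Weber \cite{Weber} and Costabel \cite{Costabel}. Alberti and Capdeboscq \cite{AC} reached complex coefficients in $W^{1,s}$ and obtained $W^{1,p}$ estimates. They view the components of the fields as very weak solutions of scalar equations, apply by duality the $L^p$ theory for VMO coefficients \cite{AQ}, and run a bootstrap whose length grows as $\delta\to0$. A second approach is based on the Helmholtz decomposition; see \cite{Alberti,ACbook}, and \cite{TX} for real coefficients. It gives further results, such as $H^1$ regularity for $W^{1,3}$ coefficients \cite{ACbook}. It relies on the existence of vector potentials, on the $L^p$ Gaffney--Friedrichs inequalities \cite{AS}, and on the regularity theory of the Dirichlet and Neumann problems with variable coefficients. Filonov and Prokhorov \cite{FP} prove $H^1$ regularity in convex domains, for real $W^{1,3}$ coefficients, by approximating the domain.

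The purpose of this note is to prove the main result of \cite{AC}, namely Theorems 1--3 there, without any of these tools. In the statements, $C$ depends only on $\Omega$, $\Lambda$, $\omega$, $s$, the exponent of the estimate, and the $W^{1,s}$ norms of those coefficients which are assumed to be in $W^{1,s}$. We begin with the electric field.

\begin{thm}\label{thm:E}
If $\varepsilon\in W^{1,s}(\Omega)$, $J_e\in H(\dv,\Omega)$ and $G\in H^1(\Omega)$, then $E\in H^1(\Omega)$ and
\[
\norm{E}_{H^1(\Omega)}\le C\bigl(\norm{E}_{H(\curl,\Omega)}+\norm{\dv J_e}_2+\norm{G}_{H^1(\Omega)}\bigr).
\]
\end{thm}

For the magnetic field, the relevant boundary datum is the normal trace
\[
h=(J_m-\curl G)\cdot\nu,
\]
which is defined in $H^{-1/2}(\partial\Omega)$ as soon as $J_m\in H(\dv,\Omega)$.

\begin{thm}\label{thm:H}
If $\mu\in W^{1,s}(\Omega)$, $J_m\in H(\dv,\Omega)$ and $h\in H^{1/2}(\partial\Omega)$, then $H\in H^1(\Omega)$ and
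\[
\norm{H}_{H^1(\Omega)}\le C\bigl(\norm{H}_{H(\curl,\Omega)}+\norm{\dv J_m}_2+\norm{h}_{H^{1/2}(\partial\Omega)}\bigr).
\]
\end{thm}

Each of these statements allows the other coefficient to be merely $\Lambda$-elliptic. When both coefficients are regular, the exponent improves.

\begin{thm}\label{thm:main}
Let $p\ge2$ and $q=\min(p,s)$. Assume that $\varepsilon,\mu\in W^{1,s}(\Omega)$, $J_e,J_m\in W^{1,p}(\dv,\Omega)$ and $G\in W^{1,p}(\Omega)$, and set
\[
M=\norm{E}_2+\norm{H}_2+\norm{G}_{W^{1,p}(\Omega)}+\norm{J_e}_{W^{1,p}(\dv,\Omega)}+\norm{J_m}_{W^{1,p}(\dv,\Omega)}.
\]
If $h\in W^{1-1/q,q}(\partial\Omega)$, then $E,H\in W^{1,q}(\Omega)$ and
\[
\norm{E}_{W^{1,q}(\Omega)}+\norm{H}_{W^{1,q}(\Omega)}\le C\bigl(M+\norm{h}_{W^{1-1/q,q}(\partial\Omega)}\bigr).
\]
For $p>3$ it follows that $E,H\in C^{0,\alpha}(\overline\Omega)$, where $\alpha=\min\bigl(1-\frac3p,\frac{\delta}{3+\delta}\bigr)$.
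\end{thm}

In \cite{AC} the boundary hypothesis is $J_m\cdot\nu\in W^{1-1/p,p}(\partial\Omega)$. This implies ours when $(\curl G)\cdot\nu=0$, and in particular in the case $G=0$ to which the proof there is reduced. For general $G\in W^{1,p}(\Omega)$ it is not sufficient, as the example in Remark~\ref{rem:example} shows. The corrected datum $h$ already appears in \cite{TX}. Nothing is lost by the correction: we show in \S~\ref{sec:data} that the condition on $h$ is necessary for the conclusions on $H$, and that the conclusion on $E$ holds without it. The other results of \cite{AC} (higher regularity, bi-anisotropic media, Campanato estimates) are not discussed here.

The proof rests on two observations. First, for constant coefficients in a half-space, both boundary conditions reduce to the scalar Dirichlet problem. For the magnetic condition, what is left after this reduction is an elliptic system on each horizontal plane, where there is no boundary. Second, a localised field solves a fixed point equation which is contractive both in $L^2$ and in a Sobolev space, and this gives its regularity in one step.

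The individual devices are classical. The equations \eqref{eq:comp} for the components are the constant coefficient case of those in \cite{Leis86,AC}, and normal derivatives are recovered from the system as in \cite{Weber}. The use of Fourier multipliers and of a factorised symbol is standard in the $L^p$ theory of boundary value problems; see for instance \cite{Arkeryd}. The exchange of the normal component for the conormal one is familiar from the first order formalism of \cite{AAM}. Inverting a perturbed operator in two spaces at once is the method of Meyers \cite{Meyers}, and of Bojarski in the plane. Our contribution is to combine them into a short and complete argument.

In \S~\ref{sec:fields} we state a div--curl estimate and deduce the three theorems from it. The estimate is proved in \S~\ref{sec:proof}. Section~\ref{sec:data}, which is not needed for these proofs, examines the hypothesis on $h$.

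\section{Sobolev regularity of the two fields}\label{sec:fields}

Let $D$ be either $\Omega$ or the half-space $U=\{x_3>0\}$. For a field $u\in L^2(D)$ such that $\curl u$ and $\dv(au)$ are in $L^2(D)$, we consider the boundary conditions
\[
\text{(T)}\quad u\times\nu=0,\qquad\qquad\text{(N)}\quad au\cdot\nu=0.
\]
By Green's formula, (T) means that the extension of $u$ by zero is in $H(\curl,\R^3)$, and (N) means that the extension of $au$ by zero is in $H(\dv,\R^3)$. We shall also use the product estimate
\begin{equation}\label{eq:prod}
\norm{bv}_{W^{1,r}(D)}\le C\norm{b}_{W^{1,s}(D)}\norm{v}_{W^{1,r}(D)},\qquad 2\le r\le s.
\end{equation}
It follows from H\"older's inequality, since $s>3$ gives $W^{1,s}\subset L^\infty$ and $W^{1,r}\subset L^t$ for $1/t=1/r-1/s$.

\begin{prop}\label{prop:divcurl}
Let $a\in W^{1,s}(\Omega)$ be $\Lambda$-elliptic and let $2\le r\le s$. Assume that $u$, $\curl u$ and $\dv(au)$ are in $L^r(\Omega)$, and that $u$ satisfies \textup{(T)} or \textup{(N)}. Then $u\in W^{1,r}(\Omega)$ and
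\[
\norm{u}_{W^{1,r}(\Omega)}\le C\bigl(\norm{u}_r+\norm{\curl u}_r+\norm{\dv(au)}_r\bigr),
\]
where $C$ depends only on $\Omega$, $\Lambda$, $r$, $s$ and $\norm{a}_{W^{1,s}(\Omega)}$.
\end{prop}

We postpone the proof to the next section, and first derive the theorems.

\begin{proof}[Proof of Theorems~\ref{thm:E}, \ref{thm:H} and \ref{thm:main}]
Let $2\le r\le s$. The two estimates below hold whenever their right-hand sides are finite.

Assume that $\varepsilon\in W^{1,s}(\Omega)$. The field $u=E-G$ satisfies (T), and the first equation in \eqref{eq:maxwell} gives $\dv(\varepsilon u)=\ii\omega^{-1}\dv J_e-\dv(\varepsilon G)$. By Proposition~\ref{prop:divcurl} and \eqref{eq:prod},
\begin{equation}\label{eq:E}
\norm{E}_{W^{1,r}}\le C\bigl(\norm{E}_r+\norm{\curl E}_r+\norm{\dv J_e}_r+\norm{G}_{W^{1,r}}\bigr).
\end{equation}

Assume instead that $\mu\in W^{1,s}(\Omega)$, so that also $\mu^{-1}\in W^{1,s}(\Omega)$. Set $F=(\ii\omega)^{-1}(J_m-\curl G)$. Then $\mu H-F=\ii\omega^{-1}\curl(E-G)$. The extension of $E-G$ by zero is in $H(\curl,\R^3)$, and its curl is divergence free in $\R^3$. Hence
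\begin{equation}\label{eq:flux}
\dv(\mu H-F)=0\ \text{ in }\Omega,\qquad(\mu H-F)\cdot\nu=0\ \text{ on }\partial\Omega.
\end{equation}
Since $\nu$ is Lipschitz, there is a field $K$ with trace $(\ii\omega)^{-1}h\nu$ such that $\norm{K}_{W^{1,r}}\le C\norm{h}_{W^{1-1/r,r}}$. By \eqref{eq:flux}, $u=H-\mu^{-1}K$ satisfies (N) with $a=\mu$, and $\dv(\mu u)=(\ii\omega)^{-1}\dv J_m-\dv K$. By Proposition~\ref{prop:divcurl} and \eqref{eq:prod},
\begin{equation}\label{eq:H}
\norm{H}_{W^{1,r}}\le C\bigl(\norm{H}_r+\norm{\curl H}_r+\norm{\dv J_m}_r+\norm{h}_{W^{1-1/r,r}}\bigr).
\end{equation}

Theorems~\ref{thm:E} and \ref{thm:H} are \eqref{eq:E} and \eqref{eq:H} with $r=2$. In the setting of Theorem~\ref{thm:main}, let $2\le r\le q$. If $E,H\in L^r$, then their curls are in $L^r$ by \eqref{eq:maxwell}, and so $E,H\in W^{1,r}$ by \eqref{eq:E} and \eqref{eq:H}. As $H^1\subset L^6$ and $W^{1,6}\subset L^\infty$, we may apply this with $r=2$, $r=\min(q,6)$ and $r=q$ in turn, which gives the estimate. H\"older continuity follows from Morrey's embedding, because $\alpha=1-3/q$.
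\end{proof}

\section{Proof of Proposition~\ref{prop:divcurl} using a geometric series}\label{sec:proof}

We use the Marcinkiewicz multiplier theorem \cite[Ch.~IV, \S6]{Stein} in the following form. Let $m$ be smooth off the coordinate hyperplanes of $\R^n$, with
\begin{equation}\label{eq:marc}
|\xi^\beta\partial^\beta m(\xi)|\le C_0\qquad\text{for all }\beta\in\{0,1\}^n.
\end{equation}
Then the Fourier multiplier with symbol $m$ has norm at most $C(n,r)C_0$ on $L^r(\R^n)$, for $1<r<\infty$.

A prime refers to the first two coordinates or components, as in $x=(x',x_3)$, $u'$ or $\nabla'$. In the three lemmas below, $A$ is a \emph{constant} $\Lambda$-elliptic $3\times3$ matrix, $2\le r<\infty$, and the constants depend only on $\Lambda$ and the exponents. Note that $|A_{33}|\ge\Lambda$.

\begin{lem}\label{lem:dirichlet}
If $\varphi\in H^1_0(U)$ and $\dv(A\nabla\varphi)=\dv F$ in $U$, with $F\in L^2\cap L^r(U)$, then $\norm{\nabla\varphi}_r\le C\norm{F}_r$.
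\end{lem}

\begin{proof}
For $\xi'\in\R^2\setminus\{0\}$, the quadratic polynomial $\xi_3\mapsto\xi\cdot A\xi$ has no real root, by \eqref{eq:ell}. This remains true along the segment from $A$ to the identity, so there is one root on each side of the real axis. Therefore
\[
\xi\cdot A\xi=A_{33}\bigl(\sigma(\xi')-\ii\xi_3\bigr)\bigl(\tau(\xi')+\ii\xi_3\bigr),\qquad\Re\sigma>0,\quad\Re\tau>0.
\]
The roots are simple, so $\sigma$ and $\tau$ are smooth in $(\xi',A)$, and they are positively homogeneous of degree one in $\xi'$. Let $d$ be either of the factors $\sigma-\ii\xi_3$, $\tau+\ii\xi_3$. Then $|\xi^\beta\partial^\beta d|\le C|\xi|$ for $\beta\in\{0,1\}^3$, uniformly over the compact set of $\Lambda$-elliptic matrices. Since $|\xi\cdot A\xi|\ge\Lambda|\xi|^2$, we also have $|d|\ge|\xi|/C$. Hence the symbols $\xi_j/d$ satisfy \eqref{eq:marc}.

Extend $\varphi$ and $F$ by zero, let $\sigma$ and $\tau$ act as Fourier multipliers in $x'$, and define two functions in $L^2(\R^3)$ by
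\[
v=A_{33}(\tau+\partial_3)\varphi,\qquad w=-(\sigma-\partial_3)^{-1}\dv F.
\]
By the multiplier theorem, $\norm{w}_r\le C\norm{F}_r$. The equation for $\varphi$ says that $(\sigma-\partial_3)(v-w)=0$ in $U$. Thus, for a.e.\ $\xi'$, the Fourier transform of $v-w$ in $x'$ is a multiple of $e^{\sigma(\xi')x_3}$ for $x_3>0$. Being square integrable, it vanishes. So $v=w$ in $U$, while $v=0$ outside $U$. Consequently $\nabla\varphi=A_{33}^{-1}\nabla(\tau+\partial_3)^{-1}(\mathbf 1_Uw)$, and a second application of the multiplier theorem concludes the proof.
\end{proof}

The next lemma is the constant coefficient case of the proposition.

\begin{lem}\label{lem:constant}
Let $u\in L^2(U)$ be such that $f=\curl u$ and $g=\dv(Au)$ are in $L^2\cap L^r(U)$. If $u$ satisfies \textup{(T)}, or \textup{(N)} with $a=A$, then
\[
\norm{\nabla u}_r\le C\kappa,\qquad\text{where }\kappa=\norm{f}_r+\norm{g}_r.
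\]
\end{lem}

\begin{proof}
The differences $\partial_ju_k-\partial_ku_j$ are, up to sign, the components of $f$, and $g=\sum_{j,k}A_{jk}\partial_ju_k$ with $A_{33}\ne0$. Hence $\partial_3u$ is a linear combination of $f$, $g$ and $\nabla'u$, and it suffices to estimate $\nabla'u$. Mollification in $x'$ preserves the hypotheses, does not increase $\kappa$, and makes $\nabla'u$, hence also $\partial_3u$, square integrable. We may therefore assume that $u\in H^1(U)$.

Since $\dv(A\partial_ku)=\partial_kg$, the components of $u$ satisfy
\begin{equation}\label{eq:comp}
\dv(A\nabla u_k)=\dv F^k,\qquad F^k=g\,\e_k+A(\nabla u_k-\partial_ku),
\end{equation}
and $|F^k|\le C(|f|+|g|)$. By Lemma~\ref{lem:dirichlet}, $\norm{\nabla\varphi}_r\le C\kappa$ for every linear combination $\varphi$ of the $u_k$ (with coefficients bounded in terms of $\Lambda$) that vanishes on $\partial U$.

\emph{Condition} (T). We may take $\varphi=u_1$ and $\varphi=u_2$. The remaining derivatives $\partial_ju_3$, $j=1,2$, differ from $\partial_3u_j$ by a component of $f$.

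\emph{Condition} (N). We may take $\varphi=(Au)_3$. Eliminating $u_3$ in favour of $\varphi$ gives
\[
(Au)'=Su'+c\,\varphi,\qquad c_j=A_{j3}/A_{33},\quad S_{jk}=A_{jk}-c_jA_{3k}\quad(j,k=1,2).
\]
The $2\times2$ matrix $S$ is elliptic. Indeed, given $\lambda'\in\C^2$, choose $\lambda_3$ so that $(A\lambda)_3=0$; then $\Re(\overline{\lambda'}\cdot S\lambda')=\Re(\overline\lambda\cdot A\lambda)\ge\Lambda|\lambda'|^2$. For a.e.\ $x_3$, the field $u'(\cdot,x_3)\in H^1(\R^2)$ solves
\[
\partial_1u_2-\partial_2u_1=f_3,\qquad\dv'(Su')=g-\partial_3\varphi-c\cdot\nabla'\varphi\qquad\text{in }\R^2.
\]
The identity \eqref{eq:comp}, written in $\R^2$ with $S$ in place of $A$, expresses $\nabla'u'$ in terms of these right-hand sides through the symbols $\xi_j\xi_l/(\xi'\cdot S\xi')$. These are smooth and homogeneous of degree zero, so they satisfy \eqref{eq:marc}. Applying the multiplier theorem on each plane and integrating in $x_3$, we get $\norm{\nabla'u'}_r\le C\kappa$. The bound on $\nabla'u_3$ follows from $A_{33}u_3=\varphi-A_{31}u_1-A_{32}u_2$.
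\end{proof}

We now let the coefficients vary slightly.

\begin{lem}\label{lem:perturb}
Let $2\le r\le s$. There is $\eta=\eta(\Lambda,r,s)>0$ with the following property. Let $a=A-b$ with $\norm{b}_{W^{1,s}(U)}\le\eta$. Let $u\in L^2(U)$ satisfy \textup{(T)} or \textup{(N)}, with $f=\curl u$ and $g=\dv(au)$ in $L^2\cap L^r(U)$. Then $u$ belongs to $X=H^1\cap W^{1,r}(U)$ and
\[
\norm{u}_X\le C\bigl(\norm{u}_2+\norm{f}_{L^2\cap L^r}+\norm{g}_{L^2\cap L^r}\bigr).
\]
\end{lem}

\begin{proof}
By Sobolev's inequality on unit cubes, $\norm{v}_2+\norm{\nabla v}_2+\norm{\nabla v}_r$ is an equivalent norm on $X$.

Let $\G$ be the closure in $L^2(U)$ of the gradients of functions in $C_c^\infty(U)$ in case (T), and of functions in $C_c^\infty(\R^3)$ in case (N). Fields in $\G$ are curl free, and have zero tangential trace in case (T). Fields orthogonal to $\G$ are divergence free, and have zero normal trace in case (N). By the Lax--Milgram lemma, the conditions
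\[
PF\in\G,\qquad APF-F\perp\G
\]
define a bounded operator $P$ on $L^2(U)$.

We claim that $P$ is also bounded on $X$. Let $F\in L^2$ with $\nabla'F\in L^2\cap L^r$, and set $v=PF-A_{33}^{-1}F_3\e_3$. Then $v$ differs from $PF$ by a vertical field, and $Av$ differs from $APF-F$ by the horizontal field $F-A_{33}^{-1}F_3A\e_3$. The curl of a vertical field and the divergence of a horizontal one involve only $\nabla'$, so they commute with extension by zero. Hence $v$ satisfies the boundary condition of Lemma~\ref{lem:constant}, and $|\curl v|+|\dv(Av)|\le C|\nabla'F|$. That lemma gives
\begin{equation}\label{eq:P}
\norm{\nabla(PF-A_{33}^{-1}F_3\e_3)}_r\le C\norm{\nabla'F}_r,
\end{equation}
and the same with $2$ in place of $r$. The claim follows.

By the claim and \eqref{eq:prod}, for small $\eta$ the operator $Tv=P(bv)$ has norm at most $1/2$ both on $L^2(U)$ and on $X$. Put $u_0=u-Tu$. Then
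\[
u_0-u\in\G,\qquad Au_0-au=bu-AP(bu)\perp\G.
\]
So $\curl u_0=f$, $\dv(Au_0)=g$, and $u_0$ satisfies the boundary condition of Lemma~\ref{lem:constant}. Therefore $u_0\in X$, with the bound asserted for $u$. The series $u=\sum_{n\ge0}T^nu_0$, valid in $L^2(U)$, thus converges in $X$, and $\norm{u}_X\le2\norm{u_0}_X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:divcurl}]
By compactness, it is enough to bound the $W^{1,r}$ norm of $u$ near each $x_0\in\overline\Omega$, in a neighbourhood depending only on $x_0$ and on the parameters listed in the statement.

\emph{Step 1. Flattening.} We may assume that $x_0\in\overline U$ and that $\Omega$ coincides with $U$ near $x_0$. For an interior point, a translation achieves this. Near a boundary point, after a rotation, $\Omega$ is given by $x_3>\gamma(x')$ with $\gamma\in C^{1,1}$. Let $\Psi(y)=(y',y_3+\gamma(y'))$ and let $Q$ be its Jacobian matrix, so that $\det Q=1$. Replace $u$ by $Q^T(u\circ\Psi)$ and $a$ by $Q^{-1}(a\circ\Psi)Q^{-T}$. The usual transformation rules (see e.g.\ \cite[Lemma~5.4]{FP}) are
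\[
\curl\bigl(Q^T(u\circ\Psi)\bigr)=Q^{-1}\bigl((\curl u)\circ\Psi\bigr),\qquad\dv\bigl(Q^{-1}(w\circ\Psi)\bigr)=(\dv w)\circ\Psi.
\]
They also apply to the extensions by zero, so (T) and (N) are preserved. Since $Q$ and $Q^{-1}$ are real and Lipschitz, so are ellipticity (with a new $\Lambda$) and the classes $W^{1,s}$ and $W^{1,r}$.

\emph{Step 2. Freezing the coefficients.} Let $A=a(x_0)$. For small $\rho>0$, set $a_\rho(y)=a(\rho y)$ and $u_\rho(y)=u(\rho y)$, and let $B_R$ be the ball of radius $R$ centred at $x_0/\rho$. Take translates $\theta\in C_c^\infty(B_2)$ and $\chi\in C_c^\infty(B_1)$ of fixed cut-off functions, with $\theta=1$ on $B_1$ and $\chi=1$ on $B_{1/2}$. By Morrey's inequality and scaling, $b=\theta(A-a_\rho)$ satisfies
\[
\norm{b}_{W^{1,s}(U)}\le C\rho^{1-3/s}\norm{a}_{W^{1,s}(\Omega)}.
\]
Fix $\rho$ so that the right-hand side is at most $\eta$. We have $(A-b)\chi u_\rho=\chi a_\rho u_\rho$, and
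\[
\curl(\chi u_\rho)=\chi\curl u_\rho+\nabla\chi\times u_\rho,\qquad\dv(\chi a_\rho u_\rho)=\chi\dv(a_\rho u_\rho)+\nabla\chi\cdot a_\rho u_\rho.
\]
Both are in $L^r(U)$ and have bounded support, and $\chi u_\rho$ inherits the boundary condition. Lemma~\ref{lem:perturb}, applied to $\chi u_\rho$, gives the required bound in $U\cap B(x_0,\rho/2)$.
\end{proof}

The proofs of Theorems~\ref{thm:E}, \ref{thm:H} and \ref{thm:main} are now complete.

\section{The hypothesis on the boundary datum}\label{sec:data}

By \eqref{eq:flux}, $h=\ii\omega\mu H\cdot\nu$. If $\mu\in W^{1,s}(\Omega)$ and $H\in W^{1,r}(\Omega)$ with $2\le r\le s$, then \eqref{eq:prod} and the trace theorem give $h\in W^{1-1/r,r}(\partial\Omega)$. The conditions on $h$ in Theorems~\ref{thm:H} and \ref{thm:main} are therefore necessary.

\begin{rem}\label{rem:example}
They do not follow from $G\in W^{1,p}(\Omega)$ and the regularity of $J_m\cdot\nu$. Let $\Omega\subset\{x_1>0\}$ be a smooth bounded domain which coincides with $\{x_1>0\}$ near the origin, and let $\varepsilon=\mu=I$. With $\zeta=x_1+\ii x_2$ and $\psi=\Re(\zeta\log\zeta)$, set
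\[
E=G=\psi\,\e_3,\qquad H=\ii\omega^{-1}(\partial_2\psi,-\partial_1\psi,0),\qquad J_e=-\ii\omega E,\qquad J_m=0.
\]
As $\psi$ is harmonic, $\curl H=0$ and \eqref{eq:maxwell} holds. Moreover $\dv J_e=0$ and $|\nabla\psi|=|1+\log\zeta|$, so the hypotheses of \cite[Theorems~2 and~3]{AC} are satisfied for every $p<\infty$. However, $|\nabla H|$ is a nonzero multiple of $|\zeta|^{-1}$, and so $H\notin H^1(\Omega)$.
\end{rem}

The estimate for $E$ in \cite[Theorem~3]{AC} is not affected by this example. It follows from the same geometric series, summed in $L^q$.

\begin{prop}
In the setting of Theorem~\ref{thm:main}, with no assumption on $h$, we have $\norm{E}_{W^{1,q}(\Omega)}+\norm{H}_q\le CM$.
\end{prop}

\begin{proof}
\emph{Step 1. The operator $P$ is bounded on $L^2\cap L^t(U)$ for $2\le t<\infty$.} The proof of \eqref{eq:P} is valid for any such exponent, and gives $\norm{\nabla'PF}_t\le C\norm{\nabla'F}_t$. Let $F\in L^2\cap L^t$, and let $\phi\in C_c^\infty(\R^2)$ be equal to $1$ near $0$. Applying to $F$ the multipliers $\phi(\xi'/n)-\phi(n\xi')$, we obtain fields $F_{(n)}\to F$ in $L^2$ with $\norm{F_{(n)}}_t\le C\norm{F}_t$. For $j=1,2$, the fields $V^j=\partial_j(\Delta')^{-1}F_{(n)}$ are in $H^1$ with respect to $x'$, and $\norm{\nabla'V^j}_t\le C\norm{F}_t$ by the multiplier theorem. Since $P$ commutes with horizontal translations, $PF_{(n)}=\partial_1PV^1+\partial_2PV^2$. Hence $\norm{PF_{(n)}}_t\le C\norm{F}_t$, and we let $n\to\infty$.

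\emph{Step 2. Integrability of $H$.} Let $(r,t)$ be $(2,\min(q,6))$ or $(\min(q,6),q)$, so that $W^{1,r}\subset L^t$, and assume that $E,H\in L^r(\Omega)$. Then $\curl H\in L^r$, and \eqref{eq:flux} holds with $F\in L^q$. Localise $H$ as in the proof of Proposition~\ref{prop:divcurl}, with $a=\mu$, transforming and cutting off $F$ in the same way as $\mu H$. We obtain $u\in L^2(U)$ and $\tilde F\in L^2\cap L^t(U)$ such that, for $w=(A-b)u-\tilde F$,
\[
\curl u,\ \dv w\in L^2\cap L^r(U),\qquad w\cdot\nu=0.
\]
Let $P$ be the operator of case (N), and put $u_0=u-P(bu+\tilde F)$. Then $u_0-u\in\G$ and $Au_0-w\perp\G$, so Lemma~\ref{lem:constant} gives $u_0\in H^1\cap W^{1,r}(U)\subset L^2\cap L^t(U)$. By Step~1, for small $\rho$ the operator $Tv=P(bv)$ has norm at most $1/2$ on $L^2$ and on $L^2\cap L^t$. Hence $u=\sum_{n\ge0}T^n(u_0+P\tilde F)\in L^t(U)$. Covering $\overline\Omega$, and using \eqref{eq:E} for $E$, we obtain
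\[
\norm{E}_t+\norm{H}_t\le C\bigl(M+\norm{E}_r+\norm{H}_r\bigr).
\]
The two choices of $(r,t)$, taken in order, give $\norm{E}_q+\norm{H}_q\le CM$. Then \eqref{eq:maxwell} and \eqref{eq:E} with $r=q$ give the bound on $E$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alberti} G.~S. Alberti, \emph{H\"older regularity for Maxwell's equations under minimal assumptions on the coefficients}, Calc. Var. Partial Differential Equations 57 (2018); arXiv:1604.03741.

\bibitem{AC} G.~S. Alberti and Y.~Capdeboscq, \emph{Elliptic regularity theory applied to time harmonic anisotropic Maxwell's equations with less than Lipschitz complex coefficients}, SIAM J. Math. Anal. 46 (2014), 998--1016. Statements are quoted from arXiv:1307.0350, version dated December 28, 2013.

\bibitem{ACbook} G.~S. Alberti and Y.~Capdeboscq, \emph{Lectures on elliptic methods for hybrid inverse problems}, Cours Sp\'ecialis\'es 25, Soci\'et\'e Math\'ematique de France, 2018.

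\bibitem{AS} C.~Amrouche and N.~Seloula, \emph{$L^p$-theory for vector potentials and Sobolev's inequalities for vector fields: application to the Stokes equations with pressure boundary conditions}, Math. Models Methods Appl. Sci. 23 (2013), 37--92.

\bibitem{Arkeryd} L.~Arkeryd, \emph{On the $L^p$ estimates for elliptic boundary problems}, Math. Scand. 19 (1966), 59--76.

\bibitem{AAM} P.~Auscher, A.~Axelsson and A.~McIntosh, \emph{Solvability of elliptic systems with square integrable boundary data}, Ark. Mat. 48 (2010), 253--287.

\bibitem{AQ} P.~Auscher and M.~Qafsaoui, \emph{Observations on $W^{1,p}$ estimates for divergence elliptic equations with VMO coefficients}, Boll. Unione Mat. Ital. Sez. B (8) 5 (2002), 487--509.

\bibitem{Costabel} M.~Costabel, \emph{A coercive bilinear form for Maxwell's equations}, J. Math. Anal. Appl. 157 (1991), 527--541.

\bibitem{FP} N.~Filonov and A.~Prokhorov, \emph{Regularity of electromagnetic fields in convex domains}, arXiv:1501.07081.

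\bibitem{Leis68} R.~Leis, \emph{Zur Theorie elektromagnetischer Schwingungen in anisotropen inhomogenen Medien}, Math. Z. 106 (1968), 213--224.

\bibitem{Leis86} R.~Leis, \emph{Initial boundary value problems in mathematical physics}, Teubner and Wiley, 1986.

\bibitem{Meyers} N.~G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 189--206.

\bibitem{Stein} E.~M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{TX} B.~Tsering-xiao and W.~Xiang, \emph{Regularity of solutions to time-harmonic Maxwell's system with various lower than Lipschitz coefficients}, arXiv:1603.01922.

\bibitem{Weber} C.~Weber, \emph{Regularity theorems for Maxwell's equations}, Math. Methods Appl. Sci. 3 (1981), 523--536.

\end{thebibliography}

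\end{document}
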